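\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\g{\gamma}
\def\e{\varepsilon}
\def\p{\partial}
\def\R{\mathbb{R}}
\def\Cc{\mathbb{C}}
\def\Op{\mathcal{H}}
\def\Dm{\mathcal{D}}
\def\fh{\mathfrak{h}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\begin{document}
\allowdisplaybreaks

\title{\textbf{Planar waveguide with aperiodic boundary conditions:
absolutely continuous and Cantor spectrum}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Laplacian in a strip with infinitely many Neumann windows, or with infinitely many ``twists'' of Dirichlet and Neumann conditions, in an explicit single-mode range of energies. If the spacings take finitely many values, absolutely continuous spectrum in this range is possible only when one end of the waveguide is eventually periodic. For Fibonacci-type arrangements the spectrum in this range is a Cantor set of zero measure. We also prove, for very general partitions of the boundary, that all eigenvalues in this range are simple. No small parameter is involved: the proofs rest on an exact reduction of the problem to $2\times2$ transfer matrices.
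\end{abstract}

\section{Introduction}

The basic question in the theory of quantum waveguides is how the spectrum of a strip or a tube responds to its geometry and to its boundary conditions \cite{EK}. One of the standard perturbations is a window, that is, a Neumann segment in a Dirichlet wall. A single window creates eigenvalues below the essential spectrum \cite{BGRS}, \cite{ESTV}, and their emergence from the threshold is well understood \cite{BEG}. Another one is a ``twist'', at which the Dirichlet condition passes from one wall to the other \cite{DK}. For a single twist, Borisov and Cardone \cite{BC} proved that the discrete eigenvalues are simple, that the threshold is never an eigenvalue, and that it carries at most one bounded solution. They also constructed the emerging eigenvalues as convergent series. The absolute continuity of the spectrum for one particular twist was established in \cite{BDK}.

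With infinitely many windows or twists, the main issue is whether the waveguide still conducts, i.e., whether it has absolutely continuous spectrum. The works known to us deal with periodic alternation, mostly in the homogenization limit \cite{BC09}, and with random boundary conditions \cite{N}, \cite{Rob}. They do not cover deterministic aperiodic arrangements.

For one-dimensional operators there is a remarkable answer. By the theorems of Kotani \cite{Ko} and Remling \cite{R11}, a potential taking finitely many values admits absolutely continuous spectrum only if it is eventually periodic; see \cite{R07}, \cite{KLS} for continuum versions. Potentials of Fibonacci type have Cantor spectrum of zero measure \cite{Su}, \cite{BIST}, \cite{L}. For finite systems of coupled equations the corresponding rigidity theorem of Kotani and Simon \cite{KS} assumes that \emph{all} channels conduct. This never happens in a waveguide, which has infinitely many evanescent modes. Moreover, the Cauchy problem is ill-posed there, so that no transfer matrix is given in advance. Cantor spectrum for multidimensional quasicrystal models has been obtained by separation of variables \cite{DFG}, which is impossible in the presence of windows or twists.

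In this paper we prove such theorems for waveguides. The results form three groups. Theorem~\ref{th2.2} extends the simplicity of the eigenvalues and the threshold properties found in \cite{BC} from a single twist to very general partitions of the boundary. Theorem~\ref{th2.3}, our main result, states that conduction forces the arrangement to be predictable from its past, and to be eventually periodic if the spacings take finitely many values. Theorem~\ref{th2.4} gives zero-measure Cantor spectrum. The strip is not assumed to be thin, and the windows may have any size. On the other hand, the results are restricted to an explicit range of energies in which at most one mode propagates. We do not know whether the last two theorems remain true when several modes propagate.

The key step is an estimate in exponentially weighted spaces. For a suitable weight, the real part of the Dirichlet-to-Neumann form of the strip turns out to be coercive, uniformly in the partition of the boundary. As a consequence, the solutions of moderate growth form a two-dimensional space. Finite-dimensional reductions of elliptic problems in cylinders go back to \cite{Ki}, \cite{M}. There the perturbation is small or is dominated by a spectral gap, whereas here it changes the form domain. The maps by which we compare different waveguides are analogous to the holonomies of linear cocycles \cite{BV}. After the reduction we follow the one-dimensional strategy. Limits of translates are reflectionless, as in \cite{BP}, \cite{R11}, and our proof of this is close to the semicontinuity argument of \cite{R15}. Then we need a uniqueness theorem in the spirit of the local Borg--Marchenko theorem \cite{Si99}. Since the reduced system is not a Schr\"odinger equation, we prove it on the strip, by means of positive solutions. The last section adapts arguments of Kotani and Simon \cite{Si83}, Lenz \cite{L} and Gordon \cite{G}.

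Section~2 contains the statements. The weighted estimate is proved in Section~3, and the transfer matrices are constructed in Section~4. Sections~5 and~6 treat the absolutely continuous spectrum, and Section~7 the Cantor spectrum.

\section{Formulation of the problem and the main results}

Let $\Pi:=\{(x,y): 0<y<\pi\}$. For a strip of width $d$, all energies below are to be multiplied by $\pi^2/d^2$. Given a closed set $\g\subset\p\Pi$, let $\Dm_\g$ be the space of functions in $H^1(\Pi)$ whose trace vanishes a.e.\ on $\g$. By $\Op_\g$ we denote the self-adjoint operator in $L_2(\Pi)$ generated by the form $(\nabla u,\nabla v)$ on $\Dm_\g$. This is the Laplacian with the Dirichlet condition on $\g$ and the Neumann condition elsewhere. We refer to $\g$ as a \emph{partition}. Solutions of $(-\Delta-E)u=f$ are understood in the weak sense, with these boundary conditions, and belong to $H^1$ on bounded parts of $\Pi$. If $f$ is not mentioned, it is zero.

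We consider two classes of partitions, each with its own energy bound $E_*$.
\begin{itemize}
\item[(A)] The set $\g$ contains the upper side of $\Pi$. In this case $E_*:=2$.
\item[(B)] For some $L\geqslant1$, each of the sets $\g\cap\{a\leqslant x\leqslant a+L\}$, $a\in\R$, contains a segment of length $1/L$. In this case $E_*:=2/3$.
\end{itemize}
A partition is \emph{straight} if it consists of one or two whole sides. Its first threshold $E_1$ equals $1$ for two sides and $1/4$ for one side. In the latter case a second mode starts to propagate at the energy $9/4$.

Our principal models are built from an increasing sequence $\{p_n\}_{n\in\mathbb{Z}}$ with spacings
\begin{equation*}
t_n:=p_{n+1}-p_n\geqslant\rho>0.
\end{equation*}
In the \emph{window model}
\begin{equation*}
\g:=\big(\R\times\{\pi\}\big)\cup\bigcup_{n\ \text{even}}[p_n,p_{n+1}]\times\{0\},\qquad E_1=1,\quad E_*=2.
\end{equation*}
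In the \emph{twisted model} we fix $\ell$ with $0<|\ell|<\rho/2$ and let
\begin{equation*}
\g:=\bigcup_{n\ \text{even}}[p_n+\ell,p_{n+1}-\ell]\times\{0\}\ \cup\bigcup_{n\ \text{odd}}[p_n+\ell,p_{n+1}-\ell]\times\{\pi\},
\end{equation*}
with $E_1=1/4$, $E_*=2/3$. For $\ell>0$ this places the twist of \cite{BC}, or its mirror image, at each point $p_n$. The two models satisfy (A) and (B), respectively.

We call $\{t_n\}$ \emph{predictable at $+\infty$} if it is bounded for $n\geqslant0$ and for each $\e>0$ there is $k$ such that, for all $n,n'\geqslant k$ of the same parity,
\begin{equation*}
\max_{1\leqslant j\leqslant k}|t_{n-j}-t_{n'-j}|<\frac1k\quad\Longrightarrow\quad|t_n-t_{n'}|<\e.
\end{equation*}
Predictability at $-\infty$ is defined by reflection.

A two-sided sequence $\omega$ over a finite alphabet is \emph{linearly repetitive} if, for some $C$ and all $n$, each of its subwords of length $n$ occurs in each of its subwords of length $Cn$. Sequences generated by primitive substitutions, such as the Fibonacci and Thue--Morse sequences, have this property. The \emph{hull} of $\omega$ is the closure of its orbit under the shift $S$. We say that $\omega$ has the \emph{cube property} if for infinitely many $q$ one has $\omega_{j-q}=\omega_j=\omega_{j+q}$ for $0\leqslant j<q$. We shall use the following known facts, taken from \cite{DL}, \cite{Z} and \cite{D}, respectively.

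\begin{theorem}\label{th2.1}
\begin{enumerate}
\item Let $f$ be a nonnegative function on the subwords of a linearly repetitive sequence with $f(ww')\leqslant f(w)+f(w')$. Then $f(w)/|w|$ has a limit as the length $|w|$ tends to infinity.
\item Suppose the iterates of a continuous $SL(2,\R)$ cocycle over a homeomorphism of a compact metric space satisfy $\|A_n(\omega)\|\geqslant ce^{\e n}$ for all $\omega$ and $n\geqslant 0$, where $c,\e>0$. Then there are two transversal invariant fields of lines, contracted exponentially in forward and backward time, respectively. They persist, and vary continuously, under small complex perturbations of the cocycle.
\item In the hull of the Fibonacci sequence, the sequences with the cube property form a set of positive measure with respect to the unique invariant probability measure.
\end{enumerate}
\end{theorem}

Our first result concerns the eigenvalues.

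\begin{theorem}\label{th2.2}
Let $\g$ satisfy (A) or (B).
\begin{enumerate}
\item For each $E<E_*$ there are at most two linearly independent solutions of polynomial growth. All eigenvalues of $\Op_\g$ below $E_*$ are simple.
\item Suppose that for large positive $x$ the partition is straight, with threshold $E_1<E_*$. Then $\Op_\g$ has no eigenvalues in $[E_1,E_*)$. For $E=E_1$ there is at most one nontrivial bounded solution up to a factor, and it does not decay as $x\to+\infty$.
\end{enumerate}
\end{theorem}

The second result describes when the waveguide conducts. Let $T_n(E)$, $E_1<E<E_*$, be the transmission probability of the propagating mode through the finite sample in which only the points $p_1,\ldots,p_{2n}$ are kept, so that $p_0=-\infty$ and $p_{2n+1}=+\infty$.

\begin{theorem}\label{th2.3}
Consider the window model or the twisted model.
\begin{enumerate}
\item If $\Op_\g$ has absolutely continuous spectrum below $E_*$, then $\{t_n\}$ is predictable at $+\infty$ or at $-\infty$.
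\item Let $t_n$ take finitely many values. If neither of the two tails of $\{t_n\}$ is eventually periodic, the spectrum of $\Op_\g$ below $E_*$ is purely singular. In general, its absolutely continuous spectrum below $E_*$ is the union of those of the periodic operators determined by the eventually periodic tails.
\item If $\{t_n\}$ is not predictable at $+\infty$, in particular if $\{t_n\}_{n\geqslant0}$ takes finitely many values and is not eventually periodic, then
\begin{equation*}
\lim_{n\to\infty}\int_{E_1}^{E_*}T_n(E)\,dE=0.
\end{equation*}
\end{enumerate}
\end{theorem}

The third result deals with quasicrystalline waveguides.

\begin{theorem}\label{th2.4}
In either model, let the sequence of pairs $\omega_j:=(t_{2j},t_{2j+1})$ take finitely many values, be linearly repetitive and not periodic.
\begin{enumerate}
\item The set $\sigma(\Op_\g)\cap(-\infty,E_*)$ has zero Lebesgue measure and no isolated points.
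\item If $\omega$ has the cube property, the spectrum below $E_*$ is purely singular continuous. The same conclusion holds for almost every $\omega$ in the hull of the Fibonacci sequence formed by two different pairs.
\end{enumerate}
\end{theorem}

The set in the last theorem is never empty in the window model, where $\inf\sigma(\Op_\g)\leqslant1$. In the twisted model it is non-empty if $t_n\geqslant 2|\ell|+5$ for some $n$, by Dirichlet bracketing and the inequality $1/4+\pi^2/25<2/3$. If the windows occupy a small enough fraction of the wall, the bound $E_*=2$ can be replaced in all three theorems by any number below the second threshold $4$; see Remark~\ref{rm3.2}. The one-dimensional prototype of the link between items~1 and~3 of Theorem~\ref{th2.3} is in \cite{BJLP}.

\section{Resolvent in weighted spaces}

From now on we fix one of the conditions (A), (B) and a number $E_0\in(0,E_*)$. It is enough to prove the theorems below $E_0$. Constants may depend on $E_0$, on $L$ and, locally uniformly, on $E$. In Sections~3--5 they do not depend on $\g$.

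The substitution $u=e^{-\tau x}v$ leads to the form
\begin{equation*}
\fh_{\tau,E}(v,\varphi):=\int_\Pi\Big((\p_x-\tau)v\,(\p_x+\tau)\overline\varphi+\p_yv\,\p_y\overline\varphi-Ev\overline\varphi\Big)\quad\text{on}\quad\Dm_\g.
\end{equation*}
Let $\mathcal{L}_\g(\tau,E):\Dm_\g\to\Dm_\g^*$ be the corresponding operator.

\begin{lemma}\label{lm3.1}
There is $\mu\in(1,4)$, $\mu>E_0$, such that for each $E\leqslant E_0$ and $\tau=\sqrt{\mu-E}$ the operators $\mathcal{L}_\g(\pm\tau,E)$ are invertible, with inverses bounded uniformly in $\g$.
\end{lemma}

\begin{proof}
The two operators are mutually adjoint, so it suffices to prove that $\|v\|_{H^1}\leqslant C\|\mathcal{L}_\g(\pm\tau,E)v\|$. By the reflection $x\mapsto-x$ we may take the plus sign.

After the Fourier transform in $x$ the differential expression becomes $-\p_y^2+s$, where
\begin{equation*}
s=s(\xi):=\xi^2-\mu+2i\tau\xi.
\end{equation*}
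Since $1<\mu<4$, we have $|s+k^2|\geqslant c(\xi^2+k^2)$ for all integers $k\geqslant1$. Hence the pure Dirichlet problem is uniquely solvable from $H^{-1}(\Pi)$ to $H_0^1(\Pi)$. Let $v_0$ be its solution with the right hand side $\mathcal{L}_\g v$, and let $w:=v-v_0\in\Dm_\g$. Then $w$ solves the homogeneous equation inside $\Pi$. With $f_\pm:=(w(\cdot,0)\pm w(\cdot,\pi))/\sqrt2$ we have
\begin{equation}\label{3.1}
\|w\|_{H^1}\leqslant C\big(\|f_+\|_{H^{1/2}}+\|f_-\|_{H^{1/2}}\big),\qquad
|\fh_{\tau,E}(w,w)|\leqslant C\|\mathcal{L}_\g v\|\,\|w\|_{H^1}.
\end{equation}
Solving the equation in $y$, we find
\begin{gather*}
\fh_{\tau,E}(w,w)=\int_\R\big(m_+|\widehat f_+|^2+m_-|\widehat f_-|^2\big)\,d\xi,\\
m_+:=z\tanh\frac{\pi z}2,\qquad m_-:=z\coth\frac{\pi z}2,\qquad z^2=s.
\end{gather*}
We shall prove that
\begin{equation}\label{3.2}
\RE\fh_{\tau,E}(w,w)\geqslant c\big(\|f_+\|^2_{L_2}+\|f_-\|^2_{L_2}\big).
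\end{equation}
The functions $m_\pm$ are continuous in $\xi$, and $\RE m_\pm\geqslant|\xi|/2$ for large $|\xi|$. Therefore (\ref{3.2}) implies the same bound with $H^{1/2}$ norms, and the lemma then follows from (\ref{3.1}).

\emph{Case (A).} We take $\mu:=11/5$, so that $\tau^2\geqslant1/5$. Here $f_+=f_-$ and $m_++m_-=2z\coth\pi z$. By conjugation it is enough to consider $\xi\geqslant0$ and $z=\alpha+i\beta$ with $\alpha,\beta\geqslant0$. Then
\begin{equation*}
\RE(z\coth\pi z)=\frac{\alpha\sinh2\pi\alpha+\beta\sin2\pi\beta}{\cosh2\pi\alpha-\cos2\pi\beta},\qquad
\frac{\alpha^2\beta^2}{\tau^2}=\xi^2=\mu+\alpha^2-\beta^2.
\end{equation*}
We check that the numerator is positive, using $\alpha\sinh2\pi\alpha\geqslant2\pi\alpha^2$.
\begin{itemize}
\item If $\beta<1$, then $\alpha^2>\tau^2(\mu-1)\geqslant6/25$, and $2\pi\alpha^2>1>\beta$.
\item If $1\leqslant\beta\leqslant3/2$, both terms are nonnegative. When $\alpha=0$ we have $\beta=\sqrt\mu\in(1,3/2)$, and the second term is positive.
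\item If $\beta>3/2$, then $\beta|\sin2\pi\beta|\leqslant2\pi\beta(\beta-3/2)\leqslant2\pi(\beta^2-9/4)<2\pi\alpha^2$, because $\beta^2\leqslant\mu+\alpha^2$.
\end{itemize}
Thus $\RE(m_++m_-)$ is continuous, positive and tends to infinity with $|\xi|$. This gives (\ref{3.2}).

\emph{Case (B).} Let $g_k(t):=t/(t+k^2)$. The partial fraction expansions of $m_\pm$ are
\begin{equation*}
m_+=\frac4\pi\sum_{k=1,3,\ldots}g_k(s),\qquad m_-=\frac2\pi+\frac4\pi\sum_{k=2,4,\ldots}g_k(s).
\end{equation*}
We have $\RE(s+1)\leqslant\xi^2$ and $|s+1|^2\geqslant4\tau^2\xi^2$, while $\RE(s+k^2)>0$ for $k\geqslant2$. Hence
\begin{equation}\label{3.3}
\RE g_1(s)\geqslant1-\frac1{4\tau^2},\qquad \RE g_k(s)\geqslant g_k(\xi^2-\mu),\quad k\geqslant2.
\end{equation}
The functions $g_k$ increase on $(-k^2,\infty)$. The sum of $g_k(-1)$ over odd $k\geqslant3$ is $-1/4$, and over even $k$ it is $-1/2$. We put $\mu:=1+\eta$ with $\eta>0$ small. Since $\tau^2>1-E_0>1/3$, we obtain
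\begin{equation}\label{3.4}
\RE m_+\geqslant\frac1\pi\Big(3-\frac1{\tau^2}\Big)-C\eta\geqslant c-C\eta,\qquad
\RE m_-\geqslant c\min(\xi^2,1)-C\eta,
\end{equation}
where $c,C>0$ are independent of $\eta$ and of $E\leqslant E_0$.

By (B), each interval $I$ of length $L$ contains an interval of length $1/L$ on which $|f_-|=|f_+|$. Therefore
\begin{equation*}
\int_I|f_-|^2\leqslant2L^2\int_I|f_+|^2+2L\int_I\int_I|f_-(x)-f_-(x')|^2\,dx\,dx'.
\end{equation*}
Summation over a tiling of $\R$ by such intervals gives
\begin{equation*}
\|f_-\|_{L_2}^2\leqslant C\|f_+\|_{L_2}^2+C\int_\R\min(\xi^2,1)|\widehat f_-|^2\,d\xi.
\end{equation*}
Together with (\ref{3.4}) this yields (\ref{3.2}) for some $\eta$ depending only on $E_0$ and $L$.
\end{proof}

\begin{remark}\label{rm3.2}
Suppose (A) holds and the Neumann part of each unit segment has measure at most $\delta$. Take any $E_0<4$ and $\max(1,E_0)<\mu<4$. By (\ref{3.3}), $\RE(m_++m_-)\geqslant c|\xi|-C$ uniformly in $E\leqslant E_0$. The embedding $H^{1/2}\subset L_4$ on unit segments gives $\|f_\pm\|_{L_2}^2\leqslant C\delta^{1/2}\|f_\pm\|^2_{H^{1/2}}$. Hence (\ref{3.2}) and the lemma hold for small $\delta$. The bound on the energy enters our proofs only through this lemma, and all auxiliary partitions used below satisfy the same hypothesis with $2\delta$ in place of $\delta$.
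\end{remark}

By perturbation, the conclusion of Lemma~\ref{lm3.1} persists for complex $(\tau,E)$ near the indicated values. For compactly supported $f\in L_2(\Pi)$ we put
\begin{equation*}
G_\g^\pm(E)f:=e^{\mp\tau x}\mathcal{L}_\g(\pm\tau,E)^{-1}e^{\pm\tau x}f.
\end{equation*}
This function solves $(-\Delta-E)u=f$. On bounded parts of $\Pi$ it is holomorphic in $(\tau,E)$. It does not depend on $\IM\tau$, and so it is locally independent of $\tau$. Hence $G^\pm_\g$ are holomorphic on a set $\mathcal{U}$ which is a union of small discs centered at the points of $(-\infty,E_0)$, and on $\mathcal{U}$ we may take
\begin{equation*}
\tau:=\sqrt{\mu-\RE E},\qquad\text{with}\qquad \RE\sqrt{1-E}<\tau<\RE\sqrt{4-E}.
\end{equation*}
For real $E$ the operators $G_\g^\pm(E)$ map real functions to real functions.

\section{Transfer matrices and eigenvalues}

Let $E\in\mathcal{U}$. We call a function $u$ \emph{moderate} at $\pm\infty$ if $e^{-\tau|x|}u$ belongs to $H^1$ on the corresponding half-strip, and \emph{negligible} there if $e^{\tau|x|}u$ does. Let $X_\g=X_\g(E)$ be the space of solutions which are moderate at both ends. The injectivity of $\mathcal{L}_\g(\pm\tau,E)$ means that
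\begin{equation}\label{4.1}
\text{an element of $X_\g$ which is negligible at one end vanishes.}
\end{equation}

We write $\|u\|_a$ for the $H^1$ norm of $u$ on $\Pi\cap\{|x-a|<1\}$. We fix a smooth non-decreasing function $\theta(x)$, equal to $0$ for $x\leqslant0$ and to $1$ for $x\geqslant1$, and put $\theta_a(x):=\theta(x-a)$. The Wronskian and the flux are
\begin{equation*}
W_a(u,\psi):=\int_\Pi\theta_a'\,(u\,\p_x\psi-\psi\,\p_xu),\qquad
F_a(\psi):=\IM\int_\Pi\theta_a'\,\overline\psi\,\p_x\psi.
\end{equation*}
If $\psi$ is a solution and $(-\Delta-E)u=f$, then
\begin{align}
W_a(u,\psi)-W_b(u,\psi)&=-\int_\Pi(\theta_a-\theta_b)f\psi,\label{4.2}\\
F_a(\psi)-F_b(\psi)&=\IM E\int_\Pi(\theta_a-\theta_b)|\psi|^2.\label{4.3}
\end{align}
In particular, on $X_\g$ the Wronskian is independent of $a$, and we denote it by $W$.

\begin{lemma}\label{lm4.1}
Let $\g$ and $\g'$ coincide for $x>a$. For each $\psi\in X_\g$ there is a unique $\psi'\in X_{\g'}$ such that $\psi-\psi'$ is negligible at $+\infty$. The map $\psi\mapsto\psi'$ is an isomorphism preserving $W$, and
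\begin{equation}\label{4.4}
\|\psi-\psi'\|_b\leqslant C\|\psi\|_a,\qquad b\geqslant a.
\end{equation}
\end{lemma}

\begin{proof}
Uniqueness follows from (\ref{4.1}). The required function is
\begin{equation}\label{4.5}
\psi':=\theta_a\psi+G^+_{\g'}\big(2\theta_a'\p_x\psi+\theta_a''\psi\big),
\end{equation}
and (\ref{4.4}) follows from Lemma~\ref{lm3.1}. Exchanging $\g$ and $\g'$ gives the inverse map. The Wronskian $W_b$ of a negligible and a moderate function tends to zero as $b\to+\infty$, so $W$ is preserved.
\end{proof}

We call this map the \emph{right matching}. The \emph{left matching} of two partitions coinciding for $x<a$ is defined symmetrically. By uniqueness, a composition of right (left) matchings is a right (left) matching.

For the partition $\p\Pi$, separation of variables shows that $X_{\p\Pi}$ consists of the functions $c(x)\sin y$ with $c''=(1-E)c$. Given $\g$ and $a$, consider the partition $\g\cup(\p\Pi\cap\{x\geqslant a\})$, which satisfies the same condition as $\g$. We send $\psi\in X_\g$ to this partition by the left matching, and then to $X_{\p\Pi}$ by the right matching. If the result is $c(x)\sin y$, we put
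\begin{equation*}
v_a(\psi):=\big(c(a),c'(a)\big)\in\Cc^2.
\end{equation*}
Thus $v_a:X_\g\to\Cc^2$ is an isomorphism, and
\begin{equation}\label{4.6}
W(\psi,\varphi)=\frac\pi2\det\big(v_a(\psi),v_a(\varphi)\big).
\end{equation}
The \emph{transfer matrix} is $A_\g(b,a):=v_b\circ v_a^{-1}\in SL(2,\Cc)$. It is real for real $E$.

We write $\g_k\to\g$ if there is a locally finite set $Z\subset\p\Pi$ such that, on each compact subset of $\p\Pi\setminus Z$, the sets $\g_k$ and $\g$ coincide for large $k$.

\begin{lemma}\label{lm4.2}
\begin{enumerate}
\item We have $C^{-1}|v_a(\psi)|\leqslant\|\psi\|_a\leqslant C|v_a(\psi)|$. The matrix $A_\g(b,a)$ is bounded for bounded $|b-a|$. This matrix and the solution with a prescribed value of $v_a$ are holomorphic in $E$.
\item If $\g$ and $\g'$ coincide for $x<a$, the left matching preserves $v_a$.
\item If $\g$ and $\g'$ coincide for $a<x<b$, then $\|A_\g(b,a)\|\leqslant C\|A_{\g'}(b,a)\|$.
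\item Let $\g_k\to\g$, $\psi_k\in X_{\g_k}$, $\psi\in X_\g$ and $v_a(\psi_k)\to v_a(\psi)$. Then $\psi_k\to\psi$ weakly in $H^1$ on bounded sets. Moreover, $A_{\g_k}(b,a)\to A_\g(b,a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $v_a$ and its inverse are obtained by composing two maps of the form (\ref{4.5}), which gives item~1. Item~2 is immediate from the definition.

By item~2, for $a\leqslant b$ the matrix $A_\g(b,a)$ does not depend on the part of $\g$ in $x>b$. If $\g$ is changed in $x<a$, then (\ref{4.4}) and item~1 give $\|A_\g(b,a)\|\leqslant C\|A_{\g'}(b,a)\|+C$. A unimodular matrix has norm at least one. Item~3 follows if we replace both partitions by $\p\Pi$ in $x\leqslant a$.

For item~4 it suffices to show that $G^\pm_{\g_k}f_k\to G^\pm_\g f$ weakly in $H^1$ on bounded sets whenever $f_k\to f$ weakly in $L_2$, with a common compact support. By Lemma~\ref{lm3.1}, these functions are bounded in the weighted $H^1$ space. Any weak limit point lies in that space and vanishes on $\g$. It satisfies the equation for all compactly supported test functions in $\Dm_\g$ vanishing near $Z$. These are dense in $\Dm_\g$, since points have zero capacity. Hence the limit point is $G^\pm_\g f$.
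\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2.2}]
By the Caccioppoli inequality, solutions of polynomial growth lie in the two-dimensional space $X_\g$. Two elements of $X_\g$ which are square integrable at the same end have zero Wronskian, so they are proportional by (\ref{4.6}). This proves item~1.

For item~2, let $\g'$ be the straight partition coinciding with $\g$ for large $x$, and let $E_1\leqslant E<E_*$. The space $X_{\g'}$ consists of the solutions belonging to the first transverse mode. None of them, except zero, is square integrable at $+\infty$. For $E=E_1$ the only bounded ones are the multiples of a function of $y$. Item~2 now follows from Lemma~\ref{lm4.1}.
\end{proof}

\section{Weyl solutions and reflectionless limits}

Let $B$ be a small disc with a real center and $\overline B\subset\mathcal{U}$. We put $B^+:=B\cap\{\IM E>0\}$ and $J:=B\cap\R$. For $\psi\in X_\g\setminus\{0\}$ with $v_a(\psi)=(c,c')$ we introduce the projective coordinate
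\begin{equation*}
\zeta_a(\psi):=\frac{c+ic'}{c-ic'}.
\end{equation*}
For real $E$ we have $F_a(\psi)=W(\overline\psi,\psi)/2i$. Hence, by (\ref{4.6}) and item~1 of Lemma~\ref{lm4.2},
\begin{equation}\label{5.1}
F_a(\psi)=\frac\pi8\big(|c-ic'|^2-|c+ic'|^2\big)+O\big(|\IM E|\,|v_a(\psi)|^2\big),\qquad E\in B.
\end{equation}
We take $B$ so small that $F_a\geqslant0$ implies $|\zeta_a|\leqslant2$, and $F_a\leqslant0$ implies $|1/\zeta_a|\leqslant2$.

For real $E$ we have $\zeta_a(\overline\psi)=1/\overline{\zeta_a(\psi)}$. In particular, $\psi$ is a multiple of a real solution if and only if $|\zeta_a(\psi)|=1$. Real transfer matrices act on $\zeta$ by automorphisms of the unit disc, so they preserve the distance $\operatorname{d}(\zeta,\zeta'):=|\zeta-\zeta'|/|1-\overline\zeta\zeta'|$.

\begin{lemma}\label{lm5.1}
For $E\in B^+$ there are nontrivial $\psi^\pm\in X_\g$, unique up to factors, which are square integrable at $\pm\infty$. For compactly supported $f$,
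\begin{equation}\label{5.2}
u_f(E):=(\Op_\g-E)^{-1}f-G_\g^+(E)f=\frac{\int_\Pi f\psi^-}{W(\psi^+,\psi^-)}\,\psi^+.
\end{equation}
The functions $r^+_\g:=\zeta_0(\psi^+)$ and $r^-_\g:=1/\zeta_0(\psi^-)$ are holomorphic in $B^+$ and bounded by $2$. Their boundary values on $J$ have modulus at most $1$. If $\g_k\to\g$, then $r^\pm_{\g_k}\to r^\pm_\g$ pointwise in $B^+$.
\end{lemma}

\begin{proof}
Uniqueness was shown in the previous proof. For $b>0$ choose $\psi_b\in X_\g$ with $|v_0(\psi_b)|=1$ and $F_b(\psi_b)\geqslant0$, which is possible by (\ref{5.1}). By (\ref{4.3}),
\begin{equation*}
\IM E\int_\Pi(\theta_0-\theta_b)|\psi_b|^2\leqslant F_0(\psi_b)\leqslant C.
\end{equation*}
Any limit point as $b\to+\infty$ is the required $\psi^+$. It satisfies
\begin{equation}\label{5.3}
F_a(\psi^+)=\IM E\int_\Pi\theta_a|\psi^+|^2>0.
\end{equation}
In the same way we obtain $\psi^-$, with $F_a(\psi^-)<0$. The two are linearly independent, because $E$ is not an eigenvalue.

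The function $u_f$ belongs to $X_\g$ and is square integrable at $+\infty$, so it is a multiple of $\psi^+$. The Wronskian $W_a\big((\Op_\g-E)^{-1}f,\psi^-\big)$ vanishes to the left of the support of $f$, and $W_a(G^+_\g f,\psi^-)$ vanishes to the right of it. Hence (\ref{4.2}) gives $W(u_f,\psi^-)=\int_\Pi f\psi^-$, which is (\ref{5.2}).

Since $u_f$ is holomorphic in $E$, so is $r^+_\g$. Its bounds follow from (\ref{5.1}) and (\ref{5.3}). If $\g_k\to\g$ and $|v_0(\psi_k^+)|=1$, then (\ref{5.3}) bounds $\int_\Pi\theta_0|\psi_k^+|^2$ uniformly. By Lemma~\ref{lm4.2}, every limit point is then a multiple of $\psi^+$. The function $r^-_\g$ is treated in the same way.
\end{proof}

We normalize $\psi^\pm$ by the conditions $c\mp ic'=1$ at $a=0$. Then $\psi^\pm$ have boundary values in $X_\g(E)$ for a.e.\ $E\in J$. We put
\begin{equation*}
\Sigma^\pm_\g:=\{E\in J:|r^\pm_\g(E)|<1\}.
\end{equation*}
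These sets are considered up to null sets. Thus $\Sigma^\pm_\g$ is the set on which $\psi^\pm$ is not a multiple of a real solution. The right matching maps $\psi^+$ to a multiple of $\psi^+$, and it is real for real $E$. Hence $\Sigma^+_\g$ depends only on the right tail of $\g$. Similarly, $\Sigma^-_\g$ depends only on the left tail.

\begin{lemma}\label{lm5.2}
The set $\Sigma^+_\g\cup\Sigma^-_\g$ is an essential support of the absolutely continuous spectrum of $\Op_\g$ in $J$.
\end{lemma}

\begin{proof}
The function $W(\psi^+,\psi^-)$ is bounded, holomorphic and non-zero in $B^+$, so its boundary values are non-zero a.e. Let $f,g$ be real and compactly supported. By (\ref{5.2}), for a.e.\ $E\in J$,
\begin{equation*}
\IM\big((\Op_\g-E-i0)^{-1}f,g\big)=\IM\frac{\int_\Pi f\psi^-\int_\Pi g\psi^+}{W(\psi^+,\psi^-)}.
\end{equation*}
The right hand side vanishes for all $f,g$ in a countable dense family if and only if both $\psi^+$ and $\psi^-$ are multiples of real functions.
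\end{proof}

We call $\widehat\g$ a \emph{right limit} of $\g$ if the translates of $\g$ by $-a_n$ converge to $\widehat\g$ for some sequence $a_n\to+\infty$.

\begin{lemma}\label{lm5.3}
Each right limit $\widehat\g$ of $\g$ is reflectionless on $\Sigma^+_\g$, that is,
\begin{equation*}
r^+_{\widehat\g}=\overline{r^-_{\widehat\g}}\quad\text{a.e.\ on }\Sigma^+_\g.
\end{equation*}
\end{lemma}

\begin{proof}
Fix $\e>0$. The set $\Sigma_\g^+$ is covered by countably many sets of the form
\begin{equation*}
K:=\{E\in\Sigma^+_\g:\operatorname{d}(r^+_\g(E),z_0)<\e\},\qquad|z_0|<1.
\end{equation*}
Fix one of them, and define $\varphi(E)\in X_\g(E)$, up to a factor, by $1/\zeta_0(\varphi)=\overline z_0$. By (\ref{5.1}) there is $\delta>0$ such that $F_0(\varphi)<0$ in the domain $D:=B^+\cap\{\IM E<\delta\}$. By (\ref{4.3}), $F_a(\varphi)<0$ there for all $a\geqslant0$. Hence the functions
\begin{equation*}
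\alpha_n:=\zeta_{a_n}(\psi^+),\qquad\beta_n:=1/\zeta_{a_n}(\varphi)
\end{equation*}
are holomorphic in $D$ and bounded by $2$.

By Lemma~\ref{lm5.1}, $\alpha_n\to r^+_{\widehat\g}$ pointwise in $D$. If $\varphi$ is normalized by $|v_{a_n}(\varphi)|=1$, then
\begin{equation*}
\IM E\int_\Pi(\theta_0-\theta_{a_n})|\varphi|^2=F_0(\varphi)-F_{a_n}(\varphi)\leqslant C.
\end{equation*}
So all limit points of the translates $\varphi(x+a_n,y)$ are nontrivial elements of $X_{\widehat\g}$ which are square integrable at $-\infty$. Therefore $\beta_n\to r^-_{\widehat\g}$ pointwise in $D$. Bounded pointwise convergence of holomorphic functions implies weak-$*$ convergence of their boundary values in $L_\infty(J)$.

For $E\in K$ we have $\zeta_0(\overline\varphi)=z_0$ and $\zeta_{a_n}(\overline\varphi)=\overline\beta_n$. Since the transfer matrices preserve $\operatorname{d}$, we get $\operatorname{d}(\alpha_n,\overline\beta_n)<\e$, and thus $|\alpha_n-\overline\beta_n|\leqslant2\e$ a.e.\ on $K$. This inequality is preserved under weak-$*$ limits. As $\e$ is arbitrary, the lemma follows.
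\end{proof}

\section{Absolutely continuous spectrum}

In this section we prove Theorem~\ref{th2.3}. We fix one of the two models and the numbers $\rho$, $\ell$. Let $\mathcal{K}$ be the class of all its partitions, where we now allow the sequence $\{p_n\}$ to be one-sided, finite or empty, the intervals between its points being labelled alternately as even and odd. This class is translation invariant and sequentially compact, and its members satisfy (A), or (B) with a common $L$. We shall use the following property.
\begin{itemize}
\item[(O)] Let two different members of $\mathcal{K}$ coincide for large negative $x$. Then, after a translation, they coincide for $x<0$, and for $0<x<3\delta$, with some $\delta\in(0,1/3)$, they differ on exactly one side of $\Pi$. On this segment one of them is Dirichlet and the other is Neumann.
\end{itemize}
Indeed, let $p$ be the first point which belongs to one of the sequences but not to the other. The first difference occurs at $x=p$ in the window model, and at $x=p-|\ell|$ in the twisted model. In the latter case it affects only one side because $\ell\neq0$.

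We first describe the Weyl solutions at large negative energies.

\begin{lemma}\label{lm6.1}
Let $\g\in\mathcal{K}$ and $E=-\kappa^2$ with $\kappa$ large. There is a positive solution $\psi\in X_\g$ such that
\begin{equation}\label{6.1}
\psi\leqslant e^{-\kappa x}\quad\text{for }x\geqslant-1,\qquad
\psi\geqslant c\kappa^{-2}e^{-\kappa x}\sin y\quad\text{for }|x|\leqslant1,
\end{equation}
where $c>0$ is independent of $\kappa$.
\end{lemma}

\begin{proof}
Let $u$ be a positive solution in a half-strip $x>a_0$, square integrable at $+\infty$. We put
\begin{equation*}
M(a):=\sup_yu(a,y),\qquad b(a):=\int_0^\pi u(a,y)\sin y\,dy,\qquad\kappa_k:=\sqrt{\kappa^2+k^2}.
\end{equation*}
We call $a>a_0+1$ \emph{good} if no endpoint of a segment of $\g$ has its abscissa within $2/\kappa$ of $a$. For large $\kappa$ each unit interval in $(a_0+1,\infty)$ contains a good point.

Let $a$ be good. We use the Harnack inequality on the scale $1/\kappa$. Near a Neumann wall it is applied after even reflection, and near a Dirichlet wall it is replaced by the Carleson estimate. It shows that $u(a,y)\geqslant cM(a)$ on a $y$-interval of length $1/\kappa$. Hence
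\begin{equation}\label{6.2}
M(a)\leqslant C\kappa^2b(a).
\end{equation}
The function $e^{-\kappa x}$ solves the Neumann problem, and $u$ is nonnegative on $\p\Pi$. The maximum principle therefore gives, for $x>a$,
\begin{equation}\label{6.3}
\frac2\pi\sum_{k=1}^\infty e^{-\kappa_k(x-a)}\sin ky\int_0^\pi u(a,y')\sin ky'\,dy'\leqslant u(x,y)\leqslant M(a)e^{-\kappa(x-a)}.
\end{equation}
In particular, $b(x)\geqslant b(a)e^{-\kappa_1(x-a)}$.

We apply this to $u_n:=(\Op_\g+\kappa^2)^{-1}f_n$, where $f_n\geqslant0$ is supported in $-n-1<x<-n$ and is normalized by $b(0)=1$. For good $a<0$ we get $M(a)\leqslant C\kappa^2e^{\kappa_1|a|}$. By (\ref{6.3}), a subsequence of $u_n$ converges to a positive solution $\psi$ in $\Pi$ which decays at $+\infty$ and is $O(e^{\kappa_1|x|})$ at $-\infty$. Since $\kappa_1<\tau$, we have $\psi\in X_\g$.

Now we use (\ref{6.2}) and (\ref{6.3}) for $u=\psi$. We have $|\sin ky|\leqslant k\sin y$ and $\kappa_k-\kappa_1\geqslant(k-1)/(2\kappa)$. Hence there is an absolute constant $R$ such that, for $x-a\geqslant R\kappa$, the sum in (\ref{6.3}) is at least one half of its first term. Choose a good $a\in[-R\kappa-2,-R\kappa-1]$ and normalize $\psi$ by $M(a)=e^{-\kappa a}$. Since $(\kappa_1-\kappa)(x-a)$ is bounded for $|x|\leqslant1$, we arrive at (\ref{6.1}).
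\end{proof}

The next lemma says that one scalar function, known on an arbitrarily small set of energies, determines the right half of the waveguide once the left half is given.

\begin{lemma}\label{lm6.2}
Let $\g,\g'\in\mathcal{K}$ coincide for $x<0$. If $r^+_\g=r^+_{\g'}$ on a subset of $J$ of positive measure, then $\g=\g'$.
\end{lemma}

\begin{proof}
By the boundary uniqueness theorem, $r^+_\g=r^+_{\g'}$ in $B^+$. By item~2 of Lemma~\ref{lm4.2}, the difference $\psi^+_\g-\psi^+_{\g'}$ is then negligible at $-\infty$. The Wronskian $W_a(\psi^+_\g,\psi^+_{\g'})$ is independent of $a$ as long as $\g$ and $\g'$ coincide for $x<a+1$, and it tends to zero as $a\to-\infty$. Hence it vanishes.

Suppose $\g\neq\g'$, and translate the partitions as in (O). Let $u_f$, $u'_f$ be the functions (\ref{5.2}) for $\g$, $\g'$, with a nontrivial $f\geqslant0$. The function $W_{-1}(u_f,u'_f)$ is holomorphic in the connected set $\big(\mathcal{U}\cap\{\IM E>0\}\big)\cup\big(\mathcal{U}\cap\{\RE E<0\}\big)$ and vanishes in $B^+$. So it vanishes for all $E<0$. For $E=-\kappa^2$ with $\kappa$ large, formula (\ref{5.2}) holds with the positive solutions provided by Lemma~\ref{lm6.1} and by its reflected version. Thus $u_f$ and $u'_f$ are non-zero multiples of the solutions $\psi$ and $\psi'$ of that lemma, and
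\begin{equation}\label{6.4}
W_{-1}(\psi,\psi')=0\quad\text{for all large }\kappa.
\end{equation}

We show that this is impossible. By symmetry we may assume that the segment $(0,3\delta)\times\{0\}$ is Dirichlet for $\g$ and Neumann for $\g'$. For $\varphi\in H^1(\Pi)$ vanishing for $x<-1$ we put
\begin{equation*}
\Lambda(\varphi):=-\int_\Pi(\nabla\psi\cdot\nabla\varphi+\kappa^2\psi\varphi),
\end{equation*}
and we define $\Lambda'$ in the same way by $\psi'$. Then $\Lambda=0$ on $\Dm_\g$ and $\Lambda'=0$ on $\Dm_{\g'}$. Moreover, $\Lambda(\varphi)\geqslant0$ for bounded $\varphi\geqslant0$. To see this, use the identity $\Lambda\big(\varphi\min(\psi/\e,1)\big)=0$, discard the term containing $|\nabla\psi|^2$, and let $\e\to0$. A direct calculation gives
\begin{equation}\label{6.5}
W_{-1}(\psi,\psi')=\Lambda(\theta_{-1}\psi')-\Lambda'(\theta_{-1}\psi).
\end{equation}

Let $\chi$, $0\leqslant\chi\leqslant1$, be a cut-off function supported in $\{0<x<3\delta,\ y<1\}$ and equal to one on $[\delta/2,\delta]\times\{0\}$. On this segment (\ref{6.1}) gives $\p_y\psi\geqslant c\kappa^{-2}e^{-\kappa\delta}$. The Harnack inequality, applied after even reflection, gives
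\begin{equation*}
\psi'(x,0)\geqslant c\psi'(x,1/\kappa)\geqslant c\kappa^{-3}e^{-\kappa\delta}
\end{equation*}
on the same segment. Hence
\begin{equation*}
\Lambda(\theta_{-1}\psi')\geqslant\Lambda(\chi\psi')=\int_\R(\chi\psi'\p_y\psi)(x,0)\,dx\geqslant c\kappa^{-5}e^{-2\kappa\delta}.
\end{equation*}
Let $\chi_1(x)$ be a cut-off function equal to $0$ for $x\leqslant2\delta$ and to $1$ for $x\geqslant3\delta$. Since $\g'\subset\g$ for $x<3\delta$, we have $(\theta_{-1}-\chi_1)\psi\in\Dm_{\g'}$. By the Caccioppoli inequality and (\ref{6.1}), the $H^1$ norms of $\psi$ and $\psi'$ on $x>2\delta$ do not exceed $Ce^{-3\kappa\delta/2}$. Therefore
\begin{equation*}
|\Lambda'(\theta_{-1}\psi)|=|\Lambda'(\chi_1\psi)|\leqslant C\kappa^2e^{-3\kappa\delta}.
\end{equation*}
So (\ref{6.5}) is positive for large $\kappa$, which contradicts (\ref{6.4}).
\end{proof}

\begin{lemma}\label{lm6.3}
If $\Sigma^+_\g$ has positive measure, then $\{t_n\}$ is predictable at $+\infty$.
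\end{lemma}

\begin{proof}
Suppose that two right limits of $\g$ coincide on a left half-strip. Translates of right limits are right limits, so we may assume that this half-strip is $x<0$. By item~2 of Lemma~\ref{lm4.2} the two limits have the same function $r^-$. By Lemma~\ref{lm5.3} their functions $r^+$ then agree on $\Sigma^+_\g$, and by Lemma~\ref{lm6.2} the limits are equal.

Assume that $t_{n_k}\to\infty$ for some $n_k\to+\infty$, which we may take of the same parity. Translate $\g$ so that the origin is at $p_{n_k+1}$, or at the midpoint of $(p_{n_k},p_{n_k+1})$. Along a subsequence we get two right limits which coincide for large negative $x$. The second one is straight, and the first one is not. This is a contradiction, so $\{t_n\}_{n\geqslant0}$ is bounded.

Assume that the implication in the definition of predictability fails for some $\e$ and all $k$, with indices $n_k$ and $n_k'$. Put the origin at $p_{n_k}$, or at $p_{n'_k}$. We get two right limits with the same points and labels in $x\leqslant0$, whose first positive points differ by at least $\e$. This is again a contradiction.
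\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2.3}]
The half-line $(-\infty,E_*)$ is covered by countably many intervals $J$. So item~1 follows from Lemmas~\ref{lm5.2} and~\ref{lm6.3} and the reflection $x\mapsto-x$.

Let $t_n$ take finitely many values. Predictability at $+\infty$ then means that, for some $k$ and all large $n$, the value $t_n$ is a function of $t_{n-k},\ldots,t_{n-1}$ and of the parity of $n$. Such a sequence is eventually periodic. Thus $\Sigma^+_\g$ is a null set unless the right tail of $\g$ coincides with that of a periodic partition $\widetilde\g$, in which case $\Sigma^+_\g=\Sigma^+_{\widetilde\g}$. A periodic partition is its own right limit, so Lemma~\ref{lm5.3} and its reflected version give $\Sigma^+_{\widetilde\g}=\Sigma^-_{\widetilde\g}$. The same reasoning applies to the left tail, and item~2 follows from Lemma~\ref{lm5.2}.

To prove item~3, let $\g_n$ be the partition of the $n$th sample. Then $\g_n\to\g_\infty$, where $\g_\infty$ has the same right tail as $\g$. By Lemma~\ref{lm6.3}, $|r^+_{\g_\infty}|=1$ a.e.\ on $J$. The functions $r^+_{\g_n}$ have modulus at most one on $J$ and converge weakly to $r^+_{\g_\infty}$. Hence they converge in $L_2(J)$, and $|r^+_{\g_n}|\to1$ in measure.

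Let $\overline J\subset(E_1,E_*)$. By the right matching with a straight partition, the boundary value of $\psi^+_{\g_n}$ is the solution which is outgoing at $+\infty$. Its flux equals $\frac\pi8(1-|r^+_{\g_n}|^2)$ by (\ref{5.1}). By the left matching with a straight partition and item~1 of Lemma~\ref{lm4.2}, the sum of the moduli of its incident and reflected amplitudes at $-\infty$ is bounded from below uniformly in $n$. The incident amplitude is the larger of the two. Therefore $T_n\leqslant C(1-|r^+_{\g_n}|^2)$ on $J$. Since $0\leqslant T_n\leqslant1$, item~3 follows.
\end{proof}

\section{Cantor spectrum}

In this section we prove Theorem~\ref{th2.4}. Let $\Omega$ be the hull of the given sequence. It is minimal, and none of its elements has an eventually periodic tail. For $\omega\in\Omega$ let $\g_\omega$ be the corresponding partition with $p_0=0$, and put
\begin{equation*}
A_n(\omega,E):=A_{\g_\omega}(p_{2n},0).
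\end{equation*}
By Lemma~\ref{lm4.2} these are the iterates of a continuous cocycle over $S$, holomorphic in $E$. We fix an ergodic measure on $\Omega$ and denote the expectation by $\mathbb{E}$. The Lyapunov exponent
\begin{equation*}
\lambda(E):=\lim_{n\to\infty}\frac1n\mathbb{E}\log\|A_n(\omega,E)\|
\end{equation*}
is subharmonic in $B$ and satisfies $\lambda(\overline E)=\lambda(E)$.

\begin{lemma}\label{lm7.1}
We have $\lambda(E)>0$ for a.e.\ $E\in J$.
\end{lemma}

\begin{proof}
Let $E\in B^+$. For the normalized solution $\psi^+$ of $\g_\omega$, let $N(\omega,E)$ be the value of $c-ic'$ at $a=p_2$. It is holomorphic in $E$, and $C^{-1}\leqslant|N|\leqslant C$. We put
\begin{equation*}
F(\omega,E):=F_0(\psi^+),\qquad Q(\omega,E):=\int_\Pi(\theta_0-\theta_{p_2})|\psi^+|^2.
\end{equation*}
The function $F$ is positive and continuous in $\omega$. By (\ref{4.3}),
\begin{equation*}
F(\omega,E)=|N|^2F(S\omega,E)+Q\IM E.
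\end{equation*}
Taking logarithms and averaging, we obtain
\begin{equation}\label{7.1}
-2\,\mathbb{E}\log|N|=-\mathbb{E}\log\Big(1-\frac QF\IM E\Big)\geqslant\IM E\cdot\mathbb{E}\frac QF\geqslant0.
\end{equation}
The vectors $v_0(\psi^+)$ span an invariant field of lines with the exponent $\mathbb{E}\log|N|\leqslant0$. Hence $\lambda=-\mathbb{E}\log|N|$, and $\lambda$ is harmonic in $B\setminus J$.

By the Riesz representation, $\lambda$ is locally the sum of a harmonic function and of the logarithmic potential of a finite measure on $\R$. The Poisson integral of such a measure has a finite boundary value a.e. Therefore, for a.e.\ $E\in J$,
\begin{equation*}
\lambda(E+i\e)=\lambda(E)+O(\e),\qquad\e\to+0.
\end{equation*}
If in addition $\lambda(E)=0$, then $\mathbb{E}(Q/F)(E+i\e)$ stays bounded by (\ref{7.1}). By the Fubini theorem, for a.e.\ such $E$ the boundary value of $\psi^+$ exists for a.e.\ $\omega$. It is a nontrivial solution, analytic inside $\Pi$, so $Q$ has a positive limit. The Fatou lemma then gives $F(\omega,E)>0$, that is, $E\in\Sigma^+_{\g_\omega}$, for a.e.\ $\omega$. By Lemma~\ref{lm6.3}, all the sets $\Sigma^+_{\g_\omega}$ are null. So the zero set of $\lambda$ in $J$ is null as well.
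\end{proof}

\begin{lemma}\label{lm7.2}
If $E\in J$ and $\lambda(E)>0$, then $E\notin\sigma(\Op_{\g_\omega})$ for every $\omega\in\Omega$.
\end{lemma}

\begin{proof}
For a subword $w$ of length $n$, let $f(w)$ be the supremum of $\log\|A_n(\omega,E)\|$ over all $\omega\in\Omega$ with $\omega_0\ldots\omega_{n-1}=w$. This function is subadditive. By item~3 of Lemma~\ref{lm4.2}, the numbers over which the supremum is taken differ by at most a constant. Hence, by item~1 of Theorem~\ref{th2.1}, $\frac1n\log\|A_n(\omega,E)\|\to\lambda(E)$ uniformly in $\omega$.

By item~2 of the same theorem and item~1 of Lemma~\ref{lm4.2}, for all $E'$ in a complex neighborhood of $E$ there are linearly independent solutions decaying exponentially at $+\infty$ and at $-\infty$, respectively. They can be chosen continuous in $E'$ and real for real $E'$. By (\ref{5.2}), for each real compactly supported $g$ the function $\IM\big((\Op_{\g_\omega}-E'-i\e)^{-1}g,g\big)$ tends to zero as $\e\to+0$, uniformly for real $E'$ near $E$. It remains to apply the Stone formula.
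\end{proof}

\begin{lemma}\label{lm7.3}
If $\omega$ has the cube property, then $\Op_{\g_\omega}$ has no eigenvalues in $J$.
\end{lemma}

\begin{proof}
Let $\psi$ be an eigenfunction. Take $q$ as in the cube property, and put $P:=p_{2q}$. For $-P<x<2P$ the partition $\g_\omega$ coincides with a $P$-periodic partition $\widetilde\g\in\mathcal{K}$. We replace $\g_\omega$ by $\widetilde\g$ in $x\leqslant-P$ and apply the right matching to $\psi$. Then we make the same replacement in $x\geqslant2P$ and apply the left matching. By (\ref{4.4}), the resulting $\widetilde\psi\in X_{\widetilde\g}$ satisfies
\begin{equation*}
\|\widetilde\psi-\psi\|_b\leqslant C\big(\|\psi\|_{-P}+\|\psi\|_{2P}\big),\qquad-P\leqslant b\leqslant2P.
\end{equation*}
Hence, as $q\to\infty$, the vectors $v_{jP}(\widetilde\psi)$ tend to zero for $j=-1,1,2$, while $|v_0(\widetilde\psi)|$ stays bounded away from zero. On the other hand, $v_{jP}(\widetilde\psi)=M^jv_0(\widetilde\psi)$ with $M:=A_{\widetilde\g}(P,0)\in SL(2,\R)$. The Cayley--Hamilton identity gives
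\begin{equation*}
\max_{j=-1,1,2}|M^jv|\geqslant\tfrac12|v|\quad\text{for every }v,
\end{equation*}
and we arrive at a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2.4}]
By Lemmas~\ref{lm7.1} and~\ref{lm7.2}, the spectrum below $E_*$ has zero measure. An isolated point of it would be a simple eigenvalue by Theorem~\ref{th2.2}, and so it would lie outside the essential spectrum. But each finite piece of $\g$ recurs infinitely often. Translating cut-offs of the eigenfunction, we therefore obtain a singular Weyl sequence. This contradiction proves item~1.

The first assertion of item~2 follows from item~1 and Lemma~\ref{lm7.3}. The absence of eigenvalues below $E_*$ is invariant under the shift. Hence the second assertion follows from item~3 of Theorem~\ref{th2.1} by ergodicity.
\end{proof}

\end{document}
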